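# Sharp convergence rates for the variational BDF2 scheme: order one in metric spaces, order two in Wasserstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matthes and Plazotta proved that their variational BDF2 scheme for metric gradient flows converges with order 1/2, and conjectured order one. Under their assumptions on the space and the energy, we determine the uniform error up to a constant factor for every initial datum. The error is $O(\tau)$ exactly when the initial slope is finite. For convex energies we recover the classical implicit Euler bound with the same constant. In Wasserstein space we prove that the same scheme has error $O(\tau^2)$ at the grid points whenever the exact solution has a regular velocity field. No smoothness of the energy is needed, so the result applies to Fokker–Planck and porous medium equations.

## 1. Setting and results

### 1.1 The scheme

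Let $(X,d)$ be a complete separable metric space, and let $E:X\to(-\infty,\infty]$ have nonempty domain $D$. Put
$$\Psi(\tau,x,y;w)=\frac1\tau d^2(y,w)-\frac1{4\tau}d^2(x,w)+E(w).$$
We make the assumptions of [MP], writing $\Lambda=-\lambda\ge0$ and normalizing $\Lambda\tau_*\le\frac12$ as there.

- **(E1)** $E$ is lower semicontinuous.
- **(E2)** $E+d^2(x_*,\cdot)/(2\tau_*)$ is bounded below for some $x_*\in X$ and $\tau_*>0$.
- **(E3)** For $0<\tau<\tau_*$ and $x,y,\gamma_0,\gamma_1\in D$, there is a curve $\gamma_s$ from $\gamma_0$ to $\gamma_1$ along which $\Psi=\Psi(\tau,x,y;\cdot)$ satisfies
$$\Psi(\gamma_s)\le(1-s)\Psi(\gamma_0)+s\Psi(\gamma_1)-\tfrac12\big(\tfrac3{2\tau}-\Lambda\big)s(1-s)\,d^2(\gamma_0,\gamma_1).$$

By [MP], (E3) holds for semiconvex energies on Hilbert spaces, and for energies on $(\mathcal P_2(\mathbb R^d),W_2)$ that are semiconvex along generalized geodesics. We use three known facts.

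**(F1)** [MP, §4] For $\tau<\tau_*$ and $x,y\in D$, the function $\Psi=\Psi(\tau,x,y;\cdot)$ has a unique minimizer $z$, and
$$\Psi(w)-\Psi(z)\ge\tfrac12\big(\tfrac3{2\tau}-\Lambda\big)d^2(w,z)\qquad(w\in D).\tag{1}$$

**(F2)** [MP, §5] For $u_0\in D$ there is a curve $u\in AC^2_{\rm loc}([0,\infty);X)$, the *gradient flow*, with $u(0)=u_0$ and
$$\frac{d}{dt}\,\frac12d^2(u(t),w)\le E(w)-E(u(t))+\frac\Lambda2d^2(u(t),w)\quad\text{for a.e. }t,\text{ for each }w\in D.\tag{2}$$

**(F3)** [MS, Theorem 3.5] Two solutions of (2) satisfy $d(u(t),\tilde u(t))\le e^{\Lambda t}d(u(0),\tilde u(0))$. The flow is therefore a semigroup, and it extends by continuity to $u_0\in\overline D$.

A *BDF2 sequence* with step $\tau<\tau_*$ is a sequence $(U^k)_{k\ge0}$ in $D$ such that $U^k$ minimizes $\Psi(\tau,U^{k-2},U^{k-1};\cdot)$ for all $k\ge2$. There are two standard ways to obtain $U^1$.

- *Two-point start*, as in the main theorem of [MP]: $U^{-1},U^0\in D$ are given, and $U^1$ minimizes $\Psi(\tau,U^{-1},U^0;\cdot)$.
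- *Euler start*, as in the experiments of [MP]: $\tau<\frac23\tau_*$, and $U^1$ minimizes $E+d^2(U^0,\cdot)/(2\tau)=\Psi(\frac32\tau,U^0,U^0;\cdot)$. In this case we set $U^{-1}:=U^0$.

Let $\bar U(t)=U^k$ for $t\in((k-1)\tau,k\tau]$, and define
$$\operatorname{Err}(\tau)=\sup_{0<t\le T}d(\bar U(t),u(t)).$$

### 1.2 Previous results

The main theorem of Matthes and Plazotta [MP] is $\operatorname{Err}(\tau_n)\le C\sqrt{\tau_n}$. It assumes $\tau_n/\tau_{n+1}\in\mathbb N$, uniformly bounded starting energies, and
$$d(U^0,u_0)+d(U^{-1},U^0)\le K\tau.\tag{3}$$
They consider first-order convergence likely, but leave it open. They observe second order numerically.

Plazotta [P] proved convergence of the scheme for nonlinear Fokker–Planck equations. Gallouët, Natale and Todeschi [GNT] proved convergence of an extrapolated variant. Neither work improves the rate.

The best rates I know for formally second-order variational schemes in Wasserstein space are due to Chu and Jacobs [CJ], who report that all earlier rates were at most $O(\sqrt\tau)$. They study a different, Lagrangian trapezoidal scheme. They obtain $O(\tau)$ if the lift of $E$ to $L^2$ is Fréchet differentiable and semiconvex. They obtain $O(\tau^2)$ if the lift is $C^{1,1}$ and the lifted trajectory is $C^{2,1}$. These hypotheses exclude internal energies such as the entropy.

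For the implicit Euler scheme, order one for data of finite slope is classical; see [NSV] and [AGS, Chapter 4].

### 1.3 New results

Define the initial displacement of the flow and the local slope by
$$\omega(\tau)=\max_{0\le t\le\tau}d(u(t),u_0),\qquad |\partial E|(u_0)=\limsup_{w\to u_0}\frac{(E(u_0)-E(w))^+}{d(u_0,w)}.$$

**Theorem 1 (exact rate).** *Assume (E1)–(E3), and let $u_0\in\overline D$ and $\tau\le T$. For a BDF2 sequence with either start,*
$$\tfrac12\,\omega(\tau)\le\operatorname{Err}(\tau)\le C\big[\omega(\tau)+d(U^0,u_0)+d(U^{-1},U^0)\big],$$
*where $C$ depends only on $\Lambda T$. In particular, let $u_0\in D$ and assume (3). Then:*

1. *$\operatorname{Err}(\tau)\le C\,\big(K+|\partial E|(u_0)\big)\,\tau$.*
2. *$\operatorname{Err}(\tau)=O(\tau)$ as $\tau\to0$ if and only if $|\partial E|(u_0)<\infty$.*
3. *In all cases $\operatorname{Err}(\tau)=o(\sqrt\tau)$.*

This proves first-order convergence for exactly those data for which it is true. No arithmetic condition on the steps and no bound on the starting energies is needed.

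**Theorem 2 (explicit constant).** *Assume (E1)–(E3) with $\Lambda=0$, and use the Euler start with $U^0=u_0\in D$. Let $E_\tau(u_0)=\min_w\{E(w)+d^2(u_0,w)/(2\tau)\}$. Then for all $k\ge0$,*
$$d^2(U^k,u(k\tau))\le\tau\big(E(u_0)-E_\tau(u_0)\big)\le\frac{\tau^2}2|\partial E|^2(u_0).$$

This is the bound known for implicit Euler [AGS, Chapter 4]. The factor $\frac12$ cannot be replaced by a number below $\frac14$ (Section 4).

For the third result, let $X=\mathcal P_2(\mathbb R^d)$ and write $\langle x\rangle=1+|x|$. We say that a gradient flow $(\rho_t)$ has *regular velocity* on $[0,T]$ if the following holds.

**(R)** There is $\varphi\in C^3([0,T]\times\mathbb R^d)$ such that $\partial_t\rho+\operatorname{div}(\rho v)=0$ in distributions, where $v=\nabla\varphi$. The fields $v$, $a=\partial_tv+(Dv)v$ and $j=\partial_ta+(Da)v$ satisfy
$$|Dv|+|Da|\le M,\qquad |v|+|a|+|j|\le M\langle x\rangle.$$

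The measures $\rho_t$ may be singular or compactly supported. Off their support, $\varphi$ may be any extension satisfying these bounds.

**Theorem 3 (order two).** *Let $E$ satisfy (E1)–(E3) on $(\mathcal P_2(\mathbb R^d),W_2)$, and let the gradient flow from $\rho_0\in D$ satisfy (R). There are $C,\tau_0>0$, depending only on $M$, $T$, $\Lambda$ and the second moment of $\rho_0$, such that every BDF2 sequence with $\tau\le\tau_0$ satisfies*
$$\max_{k\tau\le T}W_2(U^k,\rho_{k\tau})\le C\big[W_2(U^0,\rho_0)+W_2(U^1,\rho_\tau)+\tau^2\big].$$
*With the Euler start and $U^0=\rho_0$,*
$$\max_{k\tau\le T}W_2(U^k,\rho_{k\tau})\le C\tau^2.$$

To my knowledge, this is the first second-order error bound for a variational Wasserstein scheme that covers diffusion equations in arbitrary dimension.

**Borrowed ideas.** The factorization of the BDF2 polynomial in §2.1 appears in [MP]. The interpolation of squared distances in §2.4 follows [NSV] and [AGS]. The proof of Theorem 3 is a weak–strong stability argument, modelled on Dahlquist's G-stability of BDF2 in Hilbert space. The main new ingredients are the dissipation inequality (12) and the Wasserstein substitute (20) for G-stability.

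## 2. Proofs of Theorems 1 and 2

For fixed $\tau$ and fixed $(U^k)$, both $\operatorname{Err}(\tau)$ and $\omega(\tau)$ depend continuously on $u_0$, by (F3). We may therefore assume $u_0\in D$. Write
$$P_k(w)=\tfrac12d^2(U^k,w),\quad E_k=E(U^k),\quad\delta_k=d(U^k,U^{k-1}),\quad\kappa=\Lambda\tau\le\tfrac12,$$
$$\eta=\omega(\tau)+d(U^0,u_0)+\delta_0,\qquad N=\lceil T/\tau\rceil.$$
In this section $C$ depends only on $\Lambda T$. By (F3), for $n\in\mathbb N$,
$$d(u(t),u(t'))\le n\,e^{\Lambda t'}\omega(\tau)\qquad\text{if }0\le t\le t'\le t+n\tau.\tag{4}$$

### 2.1 A one-step form of the scheme

Put
$$c=\tfrac32-\kappa,\quad p=\sqrt{1+2\kappa},\quad r=\frac1{2-p},\quad g=\frac1{2+p},\quad\sigma=\frac{2\tau}{(2-p)(1+p)}.$$
Since $2c=4-p^2$, we have
$$c(r+g)=2,\qquad crg=\tfrac12,\qquad c(1-g)\sigma=\tau,\qquad r=1+\Lambda\sigma.$$
Since $1\le p\le\min\{\sqrt2,1+\kappa\}$, we also have
$$g\le\tfrac13,\qquad1\le r\le\tfrac74,\qquad\tau\le\sigma\le(1+\kappa)\tau.$$
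In particular $\Lambda\sigma N\le C$. If $\Lambda=0$, then $r=1$, $g=\frac13$ and $\sigma=\tau$.

For $k\ge1$ and $w\in D$, define
$$G_k(w)=\sigma E(w)-P_k(w)+rP_{k-1}(w).$$
For $k\ge2$, the identities above give
$$c\,(G_k-gG_{k-1})=\tau\Psi(\tau,U^{k-2},U^{k-1};\cdot)-cP_k.$$
Inequality (1) says exactly that $U^k$ minimizes the right-hand side. Hence
$$G_k(w)-G_k(U^k)\ge g\,\big[G_{k-1}(w)-G_{k-1}(U^k)\big]\qquad(k\ge2,\ w\in D).\tag{5}$$

### 2.2 The first step

**Lemma 4.** *We have $\delta_1\le4\eta$, and with $\varepsilon=25\eta$,*
$$G_1(w)\ge G_1(U^1)-\varepsilon\,d(w,U^1)\qquad(w\in D).\tag{6}$$
*For the Euler start with $\Lambda=0$, (6) holds with $\varepsilon=0$.*

*Proof.* Let $\theta=\frac12$ for the two-point start and $\theta=0$ for the Euler start. Let $b=d(U^1,U^{-1})\le\delta_0+\delta_1$. In both cases (1) reads
$$(1+\theta-\kappa)P_1(w)\le\tau(E(w)-E_1)+(1+2\theta)\big(P_0(w)-\tfrac12\delta_1^2\big)-\theta\big(P_{-1}(w)-\tfrac12b^2\big).\tag{7}$$
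For $\theta=\kappa=0$, this is (6) with $\varepsilon=0$.

In general, use $1+\theta-2\kappa\ge0$ and $b^2\le2\delta_0^2+2\delta_1^2$ in (7) to get
$$\tau(E_1-E(w))+\kappa P_1(w)\le2P_0(w)+\tfrac12\delta_0^2-\tfrac12\delta_1^2.$$
Take $w=u(t)$ for a.e. $t\le\tau$, so that $2P_0(w)\le\eta^2$. Integrating (2) with test point $U^1$ over $[0,\tau]$ then gives
$$P_1(u(\tau))-P_1(u_0)\le\tfrac32\eta^2-\tfrac12\delta_1^2.$$
The left side is at least $-d(U^1,u_0)\,\omega(\tau)\ge-(\delta_1+\eta)\eta$. Thus $\delta_1^2\le2\eta\delta_1+5\eta^2$, which gives $\delta_1\le4\eta$ and $b\le5\eta$.

Now let $w\in D$ and $\ell=d(w,U^1)$. By the triangle inequality,
$$\big|P_0(w)-\tfrac12\delta_1^2-\tfrac12\ell^2\big|\le\delta_1\ell,\qquad\big|P_{-1}(w)-\tfrac12b^2-\tfrac12\ell^2\big|\le b\ell.$$
So (7) gives $\tau(E(w)-E_1)\ge-\frac\kappa2\ell^2-11\eta\ell$. Therefore
$$G_1(w)-G_1(U^1)\ge\tfrac12(r-1-\Lambda\sigma)\ell^2-(11\sigma/\tau+4r)\eta\ell\ge-25\eta\ell.\qquad\square$$

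### 2.3 The dissipation inequality

Let $\varepsilon$ be as in Lemma 4. Set $\varepsilon_k=g^{k-1}\varepsilon$, $B_1=0$, and
$$B_k=g\big[B_{k-1}+\varepsilon_{k-1}\delta_k+G_{k-1}(U^k)-G_{k-1}(U^{k-1})\big]\qquad(k\ge2).\tag{8}$$
By induction from (6), using (5) and $d(w,U^{k-1})\le d(w,U^k)+\delta_k$, we obtain
$$G_k(w)\ge G_k(U^k)-B_k-\varepsilon_k\,d(w,U^k)\qquad(k\ge1,\ w\in D).\tag{9}$$

Put $\Delta_k=\sigma(E_{k-1}-E_k)$, and note that
$$G_k(U^k)=\sigma E_k+\tfrac r2\delta_k^2,\qquad G_k(U^{k-1})=\sigma E_{k-1}-\tfrac12\delta_k^2.$$
Taking $w=U^k$ and $w=U^{k-1}$ in (9) shows that
$$B_k\ge0,\qquad A_k:=\Delta_k-\tfrac{1+r}2\delta_k^2+B_k+\varepsilon_k\delta_k\ge0.\tag{10}$$
We will see in §2.4 that $A_k+B_k$ controls the squared error produced in step $k$. The next lemma bounds the sum of these quantities.

**Lemma 5.** *We have*
$$\max_{1\le k\le N}\delta_k\le C\eta,\qquad\sum_{k=2}^N(A_k+B_k)\le C\eta^2.\tag{11}$$
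*If $\Lambda=\varepsilon=0$, then $\sum_{k\ge2}(A_k+B_k)\le\frac12\delta_1^2$.*

*Proof.* Let $k\ge2$. From $d^2(U^k,U^{k-2})\le2\delta_k^2+2\delta_{k-1}^2$ we get
$$G_{k-1}(U^k)-G_{k-1}(U^{k-1})\le-\Delta_k+\big(r-\tfrac12\big)\delta_k^2+\tfrac r2\delta_{k-1}^2.$$
Insert this in (8), and eliminate $\Delta_k$ using the definition of $A_k$. The result is
$$A_k+\Big(\frac1g-1\Big)B_k+\Big(1-\frac r2\Big)\delta_k^2\le B_{k-1}+\frac r2\delta_{k-1}^2+(\varepsilon_{k-1}+\varepsilon_k)\delta_k.$$
Let $L_k=B_k+(1-\frac r2)\delta_k^2$, so that $\delta_k^2\le8L_k$. Since $\frac1g-1\ge2$ and $\frac r2=(1-\frac r2)+\Lambda\sigma$, we obtain
$$L_k+A_k+B_k\le(1+8\Lambda\sigma)L_{k-1}+6\varepsilon_{k-1}\sqrt{L_k}.\tag{12}$$

If $\Lambda=\varepsilon=0$, then (12) telescopes and $L_1=\frac12\delta_1^2$. This proves the last claim.

In general, (10) and (12) give $\sqrt{L_k}\le e^{4\Lambda\sigma}\sqrt{L_{k-1}}+6\varepsilon_{k-1}$. Since $\sum_k\varepsilon_k\le\frac32\varepsilon$,
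$$\sqrt{L_k}\le e^{4\Lambda\sigma N}(\delta_1+9\varepsilon)\le C\eta\qquad(k\le N).$$
This is the first bound in (11). Summing (12) over $2\le k\le N$ gives the second. $\square$

### 2.4 Comparison with the flow

Let $e_k=d(U^k,u(k\sigma))$. Let $R_k$ be the maximum of $d(u(t),U^{k-1})$ and $d(u(t),U^k)$ over $t\in[(k-1)\sigma,k\sigma]$.

**Lemma 6.** *For $k\ge1$,*
$$e_k^2-e_{k-1}^2\le A_k+B_k+2\varepsilon_kR_k+2\Lambda\sigma R_k^2.$$

*Proof.* On $[(k-1)\sigma,k\sigma]$ put $\beta=t/\sigma-(k-1)$ and
$$f(t)=(1-\beta)P_{k-1}(u(t))+\beta P_k(u(t)).$$
This function is absolutely continuous, with endpoint values $\frac12e_{k-1}^2$ and $\frac12e_k^2$. Apply (2) with test points $U^{k-1}$ and $U^k$, and then (9) with $w=u(t)$. For a.e. $t$,
$$\begin{aligned}\sigma f'&\le P_k(u)-P_{k-1}(u)-\sigma E(u)+\sigma E_k+(1-\beta)\Delta_k+\Lambda\sigma f\\&=-G_k(u)+\sigma E_k+(1-\beta)\Delta_k+\Lambda\sigma\big(P_{k-1}(u)+f\big)\\&\le(1-\beta)\Delta_k-\tfrac r2\delta_k^2+B_k+\varepsilon_kR_k+\Lambda\sigma R_k^2.\end{aligned}$$
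Average over the interval and multiply by $2$. The claim follows because $\Delta_k-r\delta_k^2+2B_k\le A_k+B_k$, by (10) and $r\ge1$. $\square$

We also need a standard property of the flow, whose short proof we include.

**Lemma 7.** *Let $u_0\in D$ and $S=|\partial E|(u_0)$.*

*(a) If $S<\infty$, then $\omega(t)\le e^{\Lambda t}St$ for all $t>0$.*

*(b) If $\omega(t)\le Lt$ for all small $t$, then $E(u_0)-E(w)\le L\,d(u_0,w)+\frac\Lambda2d^2(u_0,w)$ for all $w\in D$. In particular $S\le L$.*

*Proof.* (a) Fix $S'>S$ and let $f(t)=d(u(t),u_0)$. For small $t$, inequality (2) with $w=u_0$ gives $\frac12f(t)^2\le S'\int_0^tf$, and hence $f(t)\le S't$. For general $t$, subdivide $[0,t]$ into short intervals and use (F3). Then let $S'\downarrow S$.

(b) Integrate (2) over $[0,t]$. The left side is at least $-Lt\,d(u_0,w)$. Divide by $t$, let $t\downarrow0$, and use (E1). $\square$

**Proof of Theorem 1.** By Lemma 4, (4) and (11), we have $e_1\le C\eta$ and $R_k\le e_{k-1}+C\eta$ for $k\le N$. Also $2\varepsilon_kR_k\le3^{1-k}(\varepsilon^2+R_k^2)$. So Lemma 6 gives, for $2\le k\le N$,
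$$e_k^2+\eta^2\le\big(1+C(3^{-k}+\Lambda\sigma)\big)(e_{k-1}^2+\eta^2)+A_k+B_k.$$
Since $\sum_{k\le N}(3^{-k}+\Lambda\sigma)\le C$, iteration and (11) yield $e_k\le C\eta$ for $1\le k\le N$.

If $t\in((k-1)\tau,k\tau]$ and $k\le N$, then $0\le k\sigma-t\le(1+k\kappa)\tau\le C\tau$. By (4),
$$d(\bar U(t),u(t))\le e_k+C\omega(\tau)\le C\eta.$$
This is the upper bound.

For the lower bound, note that $d(U^1,u(t))\le\operatorname{Err}(\tau)$ for $t\in(0,\tau]$, and by continuity also for $t=0$. Hence $\omega(\tau)\le2\operatorname{Err}(\tau)$.

Assertions 1 and 2 follow from the two bounds and Lemma 7. Assertion 3 follows from $\omega(\tau)^2\le\tau\int_0^\tau|u'|^2\,dt=o(\tau)$. $\square$

**Proof of Theorem 2.** Here $\Lambda=\varepsilon=e_0=0$ and $\sigma=\tau$. Also $B_1=0$ and $A_1=\Delta_1-\delta_1^2$. Lemmas 5 and 6 give
$$e_k^2\le A_1+\tfrac12\delta_1^2=\tau(E_0-E_1)-\tfrac12\delta_1^2=\tau\big(E(u_0)-E_\tau(u_0)\big).$$
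If $S=|\partial E|(u_0)<\infty$, then Lemma 7 gives $E_0-E_1\le S\delta_1$. Finally, $\tau S\delta_1-\frac12\delta_1^2\le\frac12\tau^2S^2$. $\square$

## 3. Proof of Theorem 3

In this section $C$ and the constants in $O(\cdot)$ depend only on $M$, $T$, $\Lambda$ and the second moment of $\rho_0$. Time increments are assumed small in terms of these quantities. Write $Q=\frac12W_2^2$.

Let $\Phi_{s,t}$ be the flow map of $v$ from time $s$ to time $t$, for $s,t\in[0,T]$ in either order. It is a $C^1$ diffeomorphism with
$$\operatorname{Lip}\Phi_{s,t}\le e^{M|t-s|},\qquad\langle\Phi_{s,t}(x)\rangle\le C\langle x\rangle.$$
Since $v$ is Lipschitz in space, the continuity equation gives $\rho_t=(\Phi_{s,t})_\#\rho_s$ [AGS, Proposition 8.1.8]. In particular the second moments of $\rho_t$ are bounded.

The first three time derivatives of a trajectory are $v$, $a$ and $j$. The acceleration is a gradient: $a=\nabla\chi$, where $\chi=\partial_t\varphi+\frac12|\nabla\varphi|^2$. For $h=t-s>0$, put
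$$\psi_{s,t}=h\varphi_s+\tfrac12h^2\chi_s.$$
Taylor's formula and (R) give
$$\Phi_{s,t}(y)=y+\nabla\psi_{s,t}(y)+O(h^3\langle y\rangle),\qquad|D^2\psi_{s,t}|\le Ch.\tag{13}$$
All potentials below grow at most quadratically, so they are integrable against measures in $\mathcal P_2$.

### 3.1 Distance to the exact solution

The scheme contains squared distances with both signs. We therefore need a two-sided expansion that is valid for an arbitrary measure $\mu$.

**Lemma 8.** *Let $h=t-s>0$ be small, and put $I_{s,t}=\frac12\int|\Phi_{s,t}(y)-y|^2\,d\rho_s(y)$. For every $\mu\in\mathcal P_2(\mathbb R^d)$,*
$$\Big|Q(\mu,\rho_t)-Q(\mu,\rho_s)+\int\psi_{s,t}\,d(\mu-\rho_s)-I_{s,t}\Big|\le Ch\,Q(\mu,\rho_s)+Ch^5.\tag{14}$$
*Moreover, for $\mu\in D$ and $s\in[0,T]$,*
$$E(\rho_s)-E(\mu)\le\int\varphi_s\,d(\mu-\rho_s)+C\,Q(\mu,\rho_s).\tag{15}$$

*Proof.* Write $\Phi=\Phi_{s,t}$ and $\psi=\psi_{s,t}$. By (13) and Young's inequality,
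$$(x-y)\cdot(\Phi(y)-y)=\psi(x)-\psi(y)+O\big(h|x-y|^2+h^5\langle y\rangle^2\big).$$
Hence, for all $x$ and $y$,
$$\tfrac12|x-\Phi(y)|^2=\tfrac12|x-y|^2-\psi(x)+\psi(y)+\tfrac12|\Phi(y)-y|^2+O\big(h|x-y|^2+h^5\langle y\rangle^2\big).$$
Because $\Phi$ is invertible, the couplings of $(\mu,\rho_t)$ are exactly the images under $(x,y)\mapsto(x,\Phi(y))$ of the couplings $\gamma$ of $(\mu,\rho_s)$. Integrating against $\gamma$, we see that $\int\frac12|x-\Phi(y)|^2d\gamma$ lies between the two numbers
$$(1\pm Ch)\int\tfrac12|x-y|^2\,d\gamma-\int\psi\,d(\mu-\rho_s)+I_{s,t}\pm Ch^5.$$
For $Ch\le1$, taking the infimum over $\gamma$ gives (14).

For $s<T$, integrate (2) with $w=\mu$ over $[s,s+h]$, and bound the left side from below by (14). Divide by $h$ and let $h\downarrow0$. By (E1), this gives (15). The case $s=T$ follows by letting $s\uparrow T$ and using (E1) again. $\square$

From now on an index $k$ stands for the time $k\tau$, as in $\rho_k$, $\varphi_k$, $\Phi_{k,l}$ and $\psi_{l,k}$. By (15), $\rho_k\in D$.

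By the gluing lemma, there are random variables $X_k$ with laws $U^k$, for $k\tau\le T$, such that every consecutive pair $(X_k,X_{k-1})$ is an optimal coupling. Define
$$q_k=Q(U^k,\rho_k),\qquad Z_k=X_{k-1}-\Phi_{k,k-1}(X_k),\qquad z_k=\tfrac12\mathbb E|Z_k|^2.$$
Thus $z_k$ measures how far the discrete optimal transport is from the exact flow.

Using an optimal coupling of $U^k$ and $\rho_k$, we get $\mathbb E\langle X_k\rangle^2\le C(1+q_k)$. In the same way,
$$\Big|\int f\,d(U^k-\rho_k)\Big|\le CL\big(\sqrt{q_k}+q_k\big)\qquad\text{if }|\nabla f(x)|\le L\langle x\rangle.\tag{16}$$

### 3.2 One BDF2 step

**Lemma 9.** *For $k\ge2$ with $k\tau\le T$,*
$$\tfrac32q_k-2q_{k-1}+\tfrac12q_{k-2}+z_k-z_{k-1}\le C\tau\,(q_k+q_{k-1}+q_{k-2}+z_k+z_{k-1})+C\tau^5.\tag{17}$$

*Proof.* Apply (1) with $w=\rho_k$. Since $W_2^2(U^k,U^{k-2})\le\mathbb E|X_k-X_{k-2}|^2$, we get
$$\begin{aligned}&\big(\tfrac32-\Lambda\tau\big)q_k-2Q(U^{k-1},\rho_k)+\tfrac12Q(U^{k-2},\rho_k)\\&\qquad+\mathbb E\big[|X_k-X_{k-1}|^2-\tfrac14|X_k-X_{k-2}|^2\big]\le\tau\big(E(\rho_k)-E(U^k)\big).\end{aligned}$$
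Define
$$H(x,x',x'')=|x-x'|^2-\tfrac14|x-x''|^2-\tau\varphi_k(x)+2\psi_{k-1,k}(x')-\tfrac12\psi_{k-2,k}(x''),$$
and let $\bar H(x)=H(x,\Phi_{k,k-1}(x),\Phi_{k,k-2}(x))$ be its restriction to exact trajectories. Then
$$\int\bar H\,d\rho_k=2I_{k-1,k}-\tfrac12I_{k-2,k}-\tau\!\int\!\varphi_k\,d\rho_k+2\!\int\!\psi_{k-1,k}\,d\rho_{k-1}-\tfrac12\!\int\!\psi_{k-2,k}\,d\rho_{k-2}.$$
Apply (14) to the two mixed distances, and (15) to the energy difference. This gives
$$\begin{aligned}&\tfrac32q_k-2q_{k-1}+\tfrac12q_{k-2}+\mathbb EH(X_k,X_{k-1},X_{k-2})-\int\bar H\,d\rho_k\\&\qquad\le C\tau(q_k+q_{k-1}+q_{k-2})+C\tau^5.\end{aligned}\tag{18}$$

Exact trajectories are almost critical points of $H$. Indeed, at $x'=\Phi_{k,k-1}(x)$ and $x''=\Phi_{k,k-2}(x)$,
$$\begin{aligned}\nabla_xH&=\tfrac32x-2x'+\tfrac12x''-\tau v_k(x)=O(\tau^3\langle x\rangle),\\\nabla_{x'}H&=-2\big(x-x'-\nabla\psi_{k-1,k}(x')\big)=O(\tau^3\langle x\rangle),\\\nabla_{x''}H&=\tfrac12\big(x-x''-\nabla\psi_{k-2,k}(x'')\big)=O(\tau^3\langle x\rangle).\end{aligned}\tag{19}$$
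The first line is the consistency of BDF2 along a $C^3$ trajectory. The other two follow from (13).

By the chain rule, $|\nabla\bar H|\le C\tau^3\langle x\rangle$. So (16) and Young's inequality give
$$\Big|\mathbb E\bar H(X_k)-\int\bar H\,d\rho_k\Big|\le C\tau q_k+C\tau^5.$$

Next expand $H$ in its last two arguments around the same point. By (19), the Hessian bound in (13) and Young's inequality, for all $\zeta',\zeta''\in\mathbb R^d$,
$$H(x,x'+\zeta',x''+\zeta'')\ge\bar H(x)+|\zeta'|^2-\tfrac14|\zeta''|^2-C\tau\big(|\zeta'|^2+|\zeta''|^2\big)-C\tau^5\langle x\rangle^2.$$
Take $x=X_k$, $\zeta'=Z_k$ and $\zeta''=X_{k-2}-\Phi_{k,k-2}(X_k)$. Then
$$\zeta''=Z_{k-1}+\Phi_{k-1,k-2}(X_{k-1})-\Phi_{k-1,k-2}\big(\Phi_{k,k-1}(X_k)\big),$$
so $|\zeta''|^2\le2|Z_{k-1}|^2+2e^{2M\tau}|Z_k|^2$. Taking expectations, we obtain
$$\mathbb EH(X_k,X_{k-1},X_{k-2})-\int\bar H\,d\rho_k\ge z_k-z_{k-1}-C\tau(z_k+z_{k-1}+q_k)-C\tau^5.\tag{20}$$
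Together, (18) and (20) give (17). $\square$

### 3.3 The starting values

**Lemma 10.** *We have $z_1\le C(q_0+q_1+\tau^4)$. For the Euler start, $q_1\le C(q_0+\tau^4)$.*

*Proof.* Now put
$$H(x,x')=\tfrac12|x-x'|^2-\tau\varphi_1(x)+\psi_{0,1}(x'),\qquad\bar H(x)=H(x,\Phi_{1,0}(x)).$$
At $x'=\Phi_{1,0}(x)$ we have $\nabla_xH=O(\tau^2\langle x\rangle)$ and $\nabla_{x'}H=O(\tau^3\langle x\rangle)$.

For any coupling $(Y,Y')$ of $(U^1,U^0)$, set
$$J=\mathbb EH(Y,Y')-\int\bar H\,d\rho_1,\qquad z=\tfrac12\mathbb E|Y'-\Phi_{1,0}(Y)|^2.$$
Expand $H$ in $x'$ as before, and apply (16) to $\bar H$. For small $\tau$ this gives
$$|J-z|\le C\tau z+C\tau^5(1+q_1)+C\tau^2\big(\sqrt{q_1}+q_1\big)\le\tfrac12z+\tfrac14q_1+C\tau^4.\tag{21}$$

Only the term $\frac12\mathbb E|Y-Y'|^2$ in $J$ depends on the coupling. So the optimal coupling $(X_1,X_0)$ minimizes $J$. Call the minimum $J_1$.

To construct a competitor, take $\xi$ with law $\rho_1$. Couple $Y$ optimally to $\xi$, and $Y'$ optimally to $\Phi_{1,0}(\xi)$. Since $\Phi_{1,0}$ is Lipschitz, this coupling has $z\le C(q_0+q_1)$. Applying (21) to both couplings gives
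$$\tfrac12z_1-\tfrac14q_1-C\tau^4\le J_1\le C(q_0+q_1+\tau^4).\tag{22}$$
This proves the first claim.

For the Euler start, (1) with $w=\rho_1$ reads
$$(1-\Lambda\tau)q_1-Q(U^0,\rho_1)+\tfrac12\mathbb E|X_1-X_0|^2\le\tau\big(E(\rho_1)-E(U^1)\big).$$
By (14) and (15), this implies
$$q_1-q_0+J_1\le C\tau(q_0+q_1)+C\tau^5.$$
By (22), $J_1\ge-\frac14q_1-C\tau^4$. The second claim follows for small $\tau$. $\square$

### 3.4 Conclusion

Let $m_n=\max\{q_0,\,q_1+z_1,\dots,q_n+z_n\}$. Summing (17) over $2\le k\le l$ gives
$$\tfrac32q_l+z_l\le\tfrac12q_{l-1}+\tfrac32m_1+C\tau\sum_{k=2}^lm_k+C\tau^4.$$
Taking the maximum over $l\le n$, we get
$$m_n\le\tfrac12m_n+\tfrac32m_1+C\tau\sum_{k=2}^nm_k+C\tau^4.$$
For small $\tau$, the discrete Gronwall lemma yields $m_n\le C(m_1+\tau^4)$ whenever $n\tau\le T$. Both assertions of Theorem 3 now follow from Lemma 10. $\square$

## 4. Sharpness and applications

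**Finite energy alone gives no exponent above 1/2.** On $X=\ell^2$, let $E(x)=\frac12\sum_{n\ge1}nx_n^2$ and $(u_0)_n=1/(n\log(n+1))$. Then $u_0\in D$, and for small $\tau$,
$$\omega(\tau)^2\ge(1-e^{-1})^2\sum_{n\ge1/\tau}(u_0)_n^2\ge\frac{c_0\,\tau}{\log^2(1/\tau)}$$
with some $c_0>0$. By the lower bound in Theorem 1, $\operatorname{Err}(\tau)$ is not $O(\tau^\alpha)$ for any $\alpha>\frac12$.

**Order one is optimal at the grid points too.** We use the example of [MP]: $X=\mathbb R$, $E(x)=x^+$ and $u_0=1$. Then $u(t)=(1-t)^+$ and $|\partial E|(u_0)=1$. With $\tau=1/n$ and the Euler start,
$$U^k=1-k\tau\quad(k\le n),\qquad U^{n+i}=-\tfrac\tau2(1-3^{-i})\quad(i\ge0).$$
The squared error tends to $\tau^2/4$ as $i\to\infty$, while Theorem 2 bounds it by $\tau^2/2$.

The example embeds in $\mathcal P_2(\mathbb R)$, with $E(\mu)=\int x^+d\mu$ and Dirac masses. So the regularity assumption in Theorem 3 cannot simply be dropped.

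**Equations covered by Theorem 3.** Consider
$$E(\rho)=\int F(\rho)\,dx+\int V\,d\rho+\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y).$$
Here $F(\rho)=\rho\log\rho$, or $F(\rho)=\rho^m/(m-1)$ with $m>1$, or the first term is absent. The functions $V$ and $W$ are smooth with bounded Hessians, and $W$ is even. A convex domain $\Omega$ is included by setting $E=+\infty$ on measures not supported in $\overline\Omega$.

These energies are semiconvex along generalized geodesics and satisfy (E1)–(E3). Their gradient flows are the solutions of
$$\partial_t\rho=\operatorname{div}\big(\rho\,\nabla(F'(\rho)+V+W*\rho)\big)$$
with no-flux boundary conditions [AGS, §9.3 and Chapter 11]. Condition (R), and hence the $O(\tau^2)$ bound, holds in each of the following cases.

1. **Smooth positive solutions.** Suppose $\Omega$ is smooth, bounded and convex, and $\rho$ is smooth and positive on $[0,T]\times\overline\Omega$. Extend $\varphi=-(F'(\rho)+V+W*\rho)$ smoothly, with compact support in $x$. By the no-flux condition, the continuity equation holds on all of $\mathbb R^d$. For the linear Fokker–Planck equation on such a domain, this covers every solution restarted at a positive time.

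2. **Affine velocity fields.** Gaussian solutions of the heat and Ornstein–Uhlenbeck equations have velocities that are affine in $x$ and smooth in $t$. So do Barenblatt solutions of the porous medium equation started at a time $t_0>0$. For these,
$$v(t,x)=\frac{x}{(d(m-1)+2)(t+t_0)},$$
so the scheme has order two despite the free boundary.

3. **Aggregation without diffusion.** Suppose the first term of $E$ is absent, $\Omega=\mathbb R^d$, and all derivatives of $V$ and $W$ are bounded. Then $\varphi=-V-W*\rho_t$ satisfies (R) for every $\rho_0\in\mathcal P_2(\mathbb R^d)$.
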